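\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Hh}{\mathfrak{h}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\gr}{gr}

\title{Almost commuting symplectic matrices and Cherednik algebras via products of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

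\begin{document}

\begin{abstract}
Goyal proved that the nilpotent locus in the almost commuting scheme of $\mathfrak{sp}_{2n}$ is a Lagrangian complete intersection, and found its components. He also identified the associated quantum Hamiltonian reduction with a spherical Cherednik algebra of Type $C$. We give short proofs of both theorems. The first follows from an observation about the centralizer of a nilpotent matrix. For the second, we write down a spanning set of the reduction which the radial parts map sends to a basis of the spherical algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(V,\omega)$ be a complex symplectic vector space of dimension $2n$. Put $G=Sp(V)$ and $\Gg=\mathfrak{sp}(V)$, and give $\Gg$ the trace form. For $i\in V$, write $i^2\in\Gg$ for the operator $p\mapsto\frac12\omega(p,i)\,i$. The space $\Gg\times\Gg\times V=T^*\Gg\times V$ has the symplectic form
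\[\Omega\big((x,y,i),(x',y',i')\big)=\Tr(xy'-x'y)+\omega(i,i'),\]
and $G$ acts on it with moment map $\mu(x,y,i)=[x,y]+i^2$. Losev's almost commuting scheme \cite{L} is $X=\mu^{-1}(0)$. Let $X^{nil}\subseteq X$ be the locus where $y$ is nilpotent, cut out by the $n$ further equations $\Tr(y^2)=\Tr(y^4)=\dots=\Tr(y^{2n})=0$.

For a nilpotent class $\nn_\lambda\subseteq\Gg$ of Jordan type $\lambda$, let $X_\lambda$ be the set of points of $X^{nil}$ with $y\in\nn_\lambda$. The paper \cite{Go} has two main results, and we reprove both. The first is geometric.

\begin{theorem}[{\cite[Theorem 1.1.2]{Go}}]\label{theo:nil}
\leavevmode
\begin{enumerate}
\item[(a)] $X^{nil}$ is a complete intersection of dimension $2n^2+2n$. Its irreducible components are the closures $\ol{X_\lambda}$, where $\lambda$ runs over the partitions of $2n$ into even parts.
\item[(b)] $X^{nil}$ is Lagrangian: the underlying variety has Lagrangian tangent spaces at all its smooth points.
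\end{enumerate}
\end{theorem}

As in the proof in \cite{Go}, `complete intersection' refers to the equations above; see Remark~\ref{rem:reduced}.

Goyal deduces (b) from the corresponding theorem of Gan and Ginzburg for $\mathfrak{gl}(V)$ \cite{GG}. He obtains the components from a criterion for $i^2$ to lie in $[\Gg,y]$, proved by a computation in tensor squares of $\mathfrak{sl}_2$-modules. We keep his strata and his criterion. We prove the criterion in a few lines by testing against the centralizer of $y$, a device also found in \cite[\S2]{GG}, and observe that it gives (b) directly. No result about $\mathfrak{gl}(V)$ is needed.

\subsection{}
Let $\dd(\Gg)$ be the algebra of polynomial differential operators on $\Gg$, and let $W_{2n}$ be the Weyl algebra of $V$. The actions of $G$ have quantum co-moment maps $\Theta_0:\uu\Gg\to\dd(\Gg)$ and $\Theta_1:\uu\Gg\to W_{2n}$, written out in \S\ref{sec:span}. Put
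\[\rr=\dd(\Gg)\otimes W_{2n},\qquad \Theta_2(\xi)=\Theta_0(\xi)\otimes1+1\otimes\Theta_1(\xi)\quad(\xi\in\Gg),\qquad \kk=\ker\Theta_1.\]
Let $eH_ce$ be the spherical rational Cherednik algebra of Type $C_n$, recalled in \S\ref{sec:RCA}. The second main result is the following.

\begin{theorem}[{\cite[Theorem 1.3.1]{Go}}]\label{theo:quant}
For $c=(c_{long},c_{short})=(-1/4,-1/2)$, there are isomorphisms of algebras
\[\big(\dd(\Gg)/\dd(\Gg)\Theta_0(\kk)\big)^{\Gg}\xrightarrow{\ \Phi\ }\big(\rr/\rr\Theta_2(\Gg)\big)^{\Gg}\xrightarrow{\ \Psi\ }eH_ce.\]
\end{theorem}

The proof in \cite{Go} rests on Losev's restriction theorem $\CC[X]^G\simeq\CC[\Hh\times\Hh]^W$, which in turn uses the reducedness of $X$ and Wallach's theorem on Poisson generators \cite{L}. It also uses the computation of $\gr\kk$, and results of Etingof and Ginzburg \cite{EG} on the centralizer of the Calogero--Moser operator and on generators of $eH_ce$. We use none of these. Instead we consider the operators
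\[(\ad\Delta_\Gg)^b\big(\Tr x^{a+b}\big),\qquad a+b\text{ even and positive},\]
where $\Delta_\Gg$ is the Laplacian. Ordered products of at most $n$ of them span the reduction, and their radial parts are a basis of $eH_ce$. This gives injectivity and surjectivity at once, and $\Delta_\Gg$ is the only operator of positive order whose radial part has to be computed. Beyond textbook Lie theory and algebraic geometry, we quote only the first fundamental theorem for $Sp(V)$, and the PBW theorem and Dunkl embedding for $H_c$.

Several ingredients have earlier sources. Reducing to products of at most $n$ traces is Domokos's method for commuting matrices \cite{Do}. See also Procesi \cite{P2}, who suggests that it may extend to classical Lie algebras. Chen and Ng\^o \cite{CN} used the Pfaffian for the symplectic commuting scheme, through its multiplicativity and Roby's theorem; we need only its degree. Lemma~\ref{lem:words} is a known argument, cf.\ \cite[Chapter 2]{N} and \cite[\S12]{EG}. Lifts of polarized power sums to spherical Cherednik algebras appear in \cite{EKR}. The radial parts construction is that of Harish-Chandra and \cite{EG}. The module to which we apply it, the calculation of $c$, and the idea behind $\Phi$ are Goyal's. What we add is the combination of these into a direct comparison of bases.

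\subsection{Organization}
Theorem~\ref{theo:nil} is proved in \S\ref{sec:nil}. The independent \S\ref{sec:ham} proves Theorem~\ref{theo:quant}. There, \S\ref{sec:class} treats the classical invariants, \S\ref{sec:RCA} and \S\ref{sec:span} lift them to the two algebras, and \S\ref{sec:psi} and \S\ref{sec:phi} construct $\Psi$ and $\Phi$.

\section{The nilpotent locus}\label{sec:nil}

\subsection{Isotropic strata}
Fix $y\in\nn_\lambda$ and complete it to an $\mathfrak{sl}_2$-triple in $\Gg$, with $y$ as the raising operator. Let $V_+\subseteq V$ be the sum of the positive weight spaces. It is isotropic, since $\omega$ pairs weight $k$ only with weight $-k$. If $\lambda$ has $o(\lambda)$ odd parts, then the zero weight space has dimension $o(\lambda)$, so $\dim V_+=n-o(\lambda)/2$.

\begin{lemma}\label{lem:positive}
For $i\in V$, we have $i^2\in[\Gg,y]$ if and only if $i\in V_+$.
\end{lemma}

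\begin{proof}
If $i\in V_+$, then $i^2$ is a sum of vectors of positive weight in $\Gg$, and these lie in the image of $\ad y$.

Suppose that $i^2=[y,x]$, and let $Z$ be the centralizer of $y$ in $\End(V)$. For $z\in Z$ we have $\omega(zi,i)=2\Tr(z[y,x])=0$. Since $Z$ is closed under products and $\omega$-adjoints, the subspace $Zi$ is isotropic.

Decompose $V$ into irreducible $\mathfrak{sl}_2$-modules. If $i\notin V_+$, then its component $i_U$ in some summand $U$ involves a lowest weight $-k\le0$. Choose a summand $U'$, possibly equal to $U$, with $\omega(U,U')\ne0$. By Schur's lemma, $\omega$ pairs $U$ and $U'$ perfectly, and $U\simeq U'$. The projection onto $U$ belongs to $Z$, and so does its composite with an isomorphism $U\to U'$. Hence $Zi$ contains $\CC[y]\,i_U=U_{\ge-k}$, and also $U'_{\ge-k}$. But the weight lines $U_{-k}$ and $U'_k$ pair nontrivially, a contradiction.
\end{proof}

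\begin{proposition}\label{prop:strata}
The variety $\ol{X_\lambda}$ is irreducible and isotropic, of dimension $\dim\Gg+n-o(\lambda)/2$.
\end{proposition}

\begin{proof}
Let $F$ be the fiber of $X_\lambda\to\nn_\lambda$ over $y$. By the lemma, a linear right inverse of $\ad y:\Gg\to[\Gg,y]$ gives an isomorphism $F\simeq\mathfrak z_\Gg(y)\times V_+$. So $X_\lambda=G\cdot F$ is irreducible, of dimension
\[\dim\nn_\lambda+\dim\mathfrak z_\Gg(y)+\dim V_+=\dim\Gg+n-o(\lambda)/2.\]

Let $p\in F$. The space $T_pF$ is isotropic, because it lies in $\Gg\times0\times V_+$. Both $T_pF$ and $\Gg\cdot p$ lie in $\ker d_p\mu$, which is the $\Omega$-orthogonal of $\Gg\cdot p$ by the definition of a moment map. So $T_pF+\Gg\cdot p$ is isotropic. By $G$-invariance, $\Omega$ pulls back to zero under the dominant map $G\times F\to\ol{X_\lambda}$. By generic smoothness, $\Omega$ vanishes on a dense open subset of the smooth locus of $\ol{X_\lambda}$, and hence on the whole smooth locus.
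\end{proof}

\subsection{Irreducible components of $X^{nil}$}

\begin{proof}[Proof of Theorem~\ref{theo:nil}]
We have imposed $\dim\Gg+n$ equations on a space of dimension $2\dim\Gg+2n$. So every component of $X^{nil}$ has dimension at least $\dim\Gg+n=2n^2+2n$. Also, $X^{nil}$ is the union of the finitely many $\ol{X_\lambda}$. By Proposition~\ref{prop:strata}, the components are therefore exactly the $\ol{X_\lambda}$ with $o(\lambda)=0$, and they have dimension $\dim\Gg+n$. This proves (a). They are isotropic and of half the ambient dimension, which proves (b).
\end{proof}

\begin{remark}\label{rem:reduced}
In \cite{Go}, $X^{nil}$ is introduced with its reduced structure. The statements about dimension, components and the symplectic form are unaffected by this choice. However, the reduced variety is in general a complete intersection only set-theoretically. For $n=1$ it has codimension $4$ and lies in no hyperplane, while its ideal contains six independent quadrics: the four defining equations and, by Lemma~\ref{lem:positive}, the two entries of $yi$.
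\end{remark}

\section{Hamiltonian reduction}\label{sec:ham}

Take $V=\CC^{2n}$, with $\omega$ given by $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Let $\Hh\subseteq\Gg$ be the diagonal Cartan subalgebra, $R$ the root system, and $W=\{\pm1\}^n\rtimes S_n$ the Weyl group. The trace form identifies $\Hh$ with $\Hh^*$, and $(\alpha,\alpha)$ equals $2$ for long roots and $1$ for short roots.

Order the pairs $(a,b)\in\mathbb Z_{\ge0}^2$ with $a+b$ even and positive lexicographically. Let $\Lambda$ be the set of weakly increasing sequences of \emph{at most $n$} such pairs. Given elements $f_{a,b}$ of an algebra and $\nu\in\Lambda$, we write $f_\nu$ for the corresponding ordered product, with $f_\emptyset=1$.

\subsection{Classical invariants}\label{sec:class}
We compute in the ring $\CC[X]$, which we do not assume to be reduced. Over this ring $[x,y]=-ij$, where $j$ is the covector $\frac12\omega(\,\cdot\,,i)$. Put $t_{a,b}=\Tr(x^ay^b)$. The adjoint of $x^ay^b$ is $(-1)^{a+b}y^bx^a$, so $t_{a,b}=0$ when $a+b$ is odd.

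\begin{lemma}\label{lem:words}
Let $w$ be a word with $a$ letters $x$ and $b$ letters $y$. Then $jwi=0$ and $\Tr w=t_{a,b}$ in $\CC[X]$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $a+b$. Swapping adjacent letters $x,y$ changes $jwi$ by $\pm(jw'i)(jw''i)$, where $w'$ and $w''$ are shorter words. So $jwi=jx^ay^bi$ for all words $w$ with these letters. Then
\[0=\Tr[x,x^ay^{b+1}]=\sum_{k=0}^b\Tr\big(x^ay^k[x,y]y^{b-k}\big)=-\sum_{k=0}^b jy^{b-k}x^ay^ki=-(b+1)\,jx^ay^bi,\]
which completes the induction. The same swap changes $\Tr w$ by $\pm jw''w'i=0$, which gives the second claim.
\end{proof}

\begin{proposition}\label{prop:classical}
\leavevmode
\begin{enumerate}
\item[(a)] The products $t_\nu$, $\nu\in\Lambda$, span $\CC[X]^G$.
\item[(b)] Their restrictions to $\Hh\times\Hh\times0$ form a basis of $\CC[\Hh\times\Hh]^W$.
\end{enumerate}
\end{proposition}

\begin{proof}
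(a) The first fundamental theorem for $Sp(V)$ says that invariant tensors are spanned by complete contractions with $\omega$ \cite[Chapter VI]{We}, cf.\ \cite[\S10]{P1}. As $\Gg\subseteq V\otimes V$, the algebra $\CC[\Gg\times\Gg\times V]^G$ is therefore generated by the closed chains $\Tr w$ and the open chains $jwi$. It surjects onto $\CC[X]^G$, because $G$ is reductive. By Lemma~\ref{lem:words}, the $t_{a,b}$ generate $\CC[X]^G$. It remains to rewrite a product of $n+1$ of them using fewer factors.

If $z$ is self-adjoint for $\omega$, then $Jz$ is skew-symmetric. Taking square roots in $\det(1+sz)=\Pf(J+sJz)^2/\Pf(J)^2$ gives
\[\exp\Big(\frac12\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\Tr(z^k)\,s^k\Big)=\frac{\Pf(J+sJz)}{\Pf(J)}.\]
The right side has degree at most $n$ in $s$. The vanishing of the coefficient of $s^{n+1}$ expresses $(\Tr z)^{n+1}$ as a universal linear combination of products of at most $n$ factors $\Tr(z^k)$. Substitute the self-adjoint matrix
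\[z=\sum_{k=0}^n s_k\,\frac{x^{a_k}y^{b_k}+y^{b_k}x^{a_k}}2\qquad(a_k+b_k\text{ even and positive}),\]
and take the coefficient of $s_0\cdots s_n$. This expresses $\prod_{k=0}^nt_{a_k,b_k}$ through products of at most $n$ traces of words of positive even length. By Lemma~\ref{lem:words}, each of these traces is some $t_{a,b}$.

(b) On $\Hh\times\Hh$ we have $t_{a,b}=2\sum_{k=1}^nx_k^ay_k^b$, where $x_k,y_k$ are diagonal entries. The algebra $\CC[\Hh\times\Hh]^W$ has a basis $(m_\nu)_{\nu\in\Lambda}$, where $m_\nu$ is the $S_n$-orbit sum of $\prod_{k=1}^rx_k^{a_k}y_k^{b_k}$ for $\nu=((a_1,b_1),\dots,(a_r,b_r))$. Expanding $t_\nu$ gives a positive multiple of $m_\nu$, plus orbit sums indexed by shorter sequences. So the $t_\nu$ also form a basis.
\end{proof}

\subsection{Reminder on Cherednik algebras}\label{sec:RCA}
For a $W$-invariant function $c$ on $R$, the algebra $H_c$ is generated by $\CC[\Hh]$, $\operatorname{Sym}(\Hh)$ and $W$, with the semidirect product relations and
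\[[y,x]=\langle x,y\rangle-\frac12\sum_{\alpha\in R}c(\alpha)\langle\alpha,y\rangle\langle x,\alpha^\vee\rangle s_\alpha\qquad(x\in\Hh^*,\ y\in\Hh).\]
Put $e=|W|^{-1}\sum_{w\in W}w$. We use the following standard form of the PBW theorem and the Dunkl embedding \cite[Theorem 1.3 and \S4]{EG}. \emph{The algebra $eH_ce$ is isomorphic to a subalgebra of $\dd(\Hh^{reg})$ which contains $\CC[\Hh]^W$ and
\[L_c=\Delta_\Hh-\frac12\sum_{\alpha\in R}\frac{c(\alpha)(c(\alpha)+1)(\alpha,\alpha)}{\alpha^2},\]
and whose associated graded for the order filtration is $\CC[\Hh\times\Hh]^W\subseteq\CC[\Hh^{reg}\times\Hh]$.} We identify $eH_ce$ with this subalgebra, and define
\[Q_{a,b}=(\ad L_c)^b\big(\Tr x^{a+b}|_\Hh\big)\in eH_ce.\]

\begin{lemma}\label{lem:basis}
The products $Q_\nu$, $\nu\in\Lambda$, form a basis of $eH_ce$.
\end{lemma}

\begin{proof}
On principal symbols, $\ad L_c$ acts as $2\,y\partial_x$, where $y\partial_x$ denotes the derivative with respect to $x$ in the direction $y$. So $Q_{a,b}$ has principal symbol $2^b\frac{(a+b)!}{a!}t_{a,b}|_{\Hh\times\Hh}$. By Proposition~\ref{prop:classical}(b), the symbols of the $Q_\nu$ form a basis of $\gr(eH_ce)$.
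\end{proof}

\subsection{Definitions and a spanning set}\label{sec:span}
Write $W_{2n}=\CC\langle u_1,\dots,u_n,\partial_1,\dots,\partial_n\rangle$, with $\partial_k=\partial/\partial u_k$. For $\xi=\left(\begin{smallmatrix}A&B\\C&-A^T\end{smallmatrix}\right)\in\Gg$, the co-moment maps are
\[(\Theta_0(\xi)f)(x)=-d_xf([\xi,x]),\qquad
\Theta_1(\xi)=\frac12\sum_{k,l}\big(A_{kl}(u_k\partial_l+\partial_lu_k)+B_{kl}u_ku_l-C_{kl}\partial_k\partial_l\big).\]
The commutator with $\Theta_2(\xi)$ is the derivative of the natural action of $G$ on $\rr$. Put $\aaa=(\rr/\rr\Theta_2(\Gg))^\Gg$. By complete reducibility, this is a quotient algebra of $\rr^G$. Define
\[P_{a,b}=(\ad\Delta_\Gg)^b\big(\Tr x^{a+b}\big)\in\dd(\Gg)^G\subseteq\rr^G.\]

\begin{lemma}\label{lem:span}
The images of the products $P_\nu$, $\nu\in\Lambda$, span $\aaa$.
\end{lemma}

\begin{proof}
Give $\rr$ the Bernstein filtration, in which all coordinates and all partial derivatives have degree one. Identify $\gr\rr$ with $\CC[\Gg\times\Gg\times V]$ as follows. The symbol of $\partial_\eta$, for $\eta\in\Gg$, is $\Tr(\eta y)$. The symbols of $\partial_1,\dots,\partial_n,u_1,\dots,u_n$ are $\sqrt{-1}$ times the coordinates of $i$. Then $\Theta_2(\xi)$ has symbol $-\Tr\big(\xi([x,y]+i^2)\big)$. So $\gr(\rr/\rr\Theta_2(\Gg))$ is a quotient of $\CC[X]$, and by complete reducibility $\gr\aaa$ is a quotient of $\CC[X]^G$.

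The symbol of $P_{a,b}$ is $(2\,y\partial_x)^b\Tr x^{a+b}$. This is $2^bb!$ times the sum of $\Tr w$ over the words with $a$ letters $x$ and $b$ letters $y$. By Lemma~\ref{lem:words}, it equals $2^b\frac{(a+b)!}{a!}t_{a,b}$ in $\CC[X]$. By Proposition~\ref{prop:classical}(a), the symbols of the $P_\nu$ span $\gr\aaa$, and the lemma follows by induction on the degree.
\end{proof}

\subsection{The isomorphism $\Psi$}\label{sec:psi}
From now on, $c=(-1/4,-1/2)$. Fix $h_0\in\Hh^{reg}$, and let $\oo$ be the ring of formal power series on $\Hh$ centered at $h_0$. The algebra $\dd(\Hh^{reg})$ acts faithfully on $\oo$, so we may regard $eH_ce$ as a subalgebra of $\End_\CC(\oo)$.

\begin{proposition}\label{prop:radial}
There is an algebra homomorphism $\Psi:\aaa\to\End_\CC(\oo)$ such that $\Psi(p)=p|_\Hh$ for $p\in\CC[\Gg]^G$, and $\Psi(\Delta_\Gg)=L_c$.
\end{proposition}

\begin{proof}
Put $v=(u_1\cdots u_n)^{-1/2}$, and consider the $W_{2n}$-module $M=\CC[u_1^{\pm1},\dots,u_n^{\pm1}]\,v$. The space $\Theta_1(\Hh)$ is spanned by the operators $u_k\partial_k+\frac12$, so $M^\Hh=\CC v$. The $M$-valued formal power series on $\Gg$ centered at $h_0$ form an $\rr$-module. Hence $\aaa$ acts on the subspace $\ff$ of series killed by $\Theta_2(\Gg)$.

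We claim that restriction to $\Hh$ is a bijection $\ff\to\oo v$. The formal group $\widehat G$ acts on $M$ by exponentiating $\Theta_1$, and $\ff$ consists of the $\widehat G$-equivariant series. In particular, their restrictions to $\Hh$ take values in $M^\Hh$. Let $\mathfrak m$ be the sum of the root spaces. Since $h_0$ is regular, $(\eta,h)\mapsto\exp(\ad\eta)h$ identifies the formal neighborhoods of $(0,h_0)\in\mathfrak m\times\Hh$ and $h_0\in\Gg$. So the only possible equivariant extension of $\varphi v\in\oo v$ is
\[f\big(\exp(\ad\eta)h\big)=\varphi(h)\exp(\Theta_1(\eta))\,v.\]
Each $g\in\widehat G$ factors as $\exp(\eta)\exp(\tau)$ with $\eta\in\mathfrak m$ and $\tau\in\Hh$, and $\exp(\tau)$ fixes both $h$ and $v$. Thus $f(\operatorname{Ad}(g)h)=\varphi(h)\,gv$ for all $g\in\widehat G$, so this $f$ is equivariant. The claim follows.

Put $\delta=\prod_{\alpha>0}\alpha$, a unit in $\oo$. Let $\Psi$ be the action of $\aaa$ transported along the bijection $\ff\to\oo$, $f\mapsto\delta\varphi$. Clearly $\Psi(p)=p|_\Hh$.

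Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. Then $[e_\alpha,e_{-\alpha}]=\alpha\in\Hh$ and $\Delta_\Gg=\Delta_\Hh+\sum_{\alpha\in R}\partial_{e_\alpha}\partial_{e_{-\alpha}}$. Define $\kappa_\alpha$ by $\Theta_1(e_{-\alpha})\Theta_1(e_\alpha)v=\kappa_\alpha v$, and note that $\kappa_\alpha=\kappa_{-\alpha}$. For $f\in\ff$ we have $\Theta_0(e_\alpha)\Theta_0(e_{-\alpha})f=\Theta_1(e_{-\alpha})\Theta_1(e_\alpha)f$. The left side at $x$ is
\[d_x^2f\big([e_\alpha,x],[e_{-\alpha},x]\big)+d_xf\big([e_{-\alpha},[e_\alpha,x]]\big).\]
Restricting to $\Hh$ gives $-\alpha^2\,(\partial_{e_\alpha}\partial_{e_{-\alpha}}f)|_\Hh+\alpha\,(\partial_\alpha\varphi)v=\kappa_\alpha\varphi v$. Therefore $\Delta_\Gg$ acts on $\varphi$ by
\[\Delta_\Hh+\sum_{\alpha\in R}\frac1\alpha\partial_\alpha-\sum_{\alpha\in R}\frac{\kappa_\alpha}{\alpha^2}
=\delta^{-1}\circ\Big(\Delta_\Hh-\sum_{\alpha\in R}\frac{\kappa_\alpha}{\alpha^2}\Big)\circ\delta.\]
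Here we used $\Delta_\Hh\delta=0$, which holds because $\Delta_\Hh\delta$ is $W$-anti-invariant of degree less than $\deg\delta$.

For positive $\alpha$ we may take $(\Theta_1(e_\alpha),\Theta_1(e_{-\alpha}))$ to be
\[\tfrac12(u_k^2,\,-\partial_k^2)\quad\text{if $\alpha$ is long},\qquad
\tfrac1{\sqrt2}(u_k\partial_l,\,u_l\partial_k)\ \text{ or }\ \tfrac1{\sqrt2}(u_ku_l,\,-\partial_k\partial_l)\quad\text{if $\alpha$ is short},\]
with $k\ne l$. Applying these to $v$ gives $\kappa_\alpha=-3/16$ for long roots and $\kappa_\alpha=-1/8$ for short roots. In both cases $\kappa_\alpha=\frac12c(\alpha)(c(\alpha)+1)(\alpha,\alpha)$, so $\Psi(\Delta_\Gg)=L_c$.
\end{proof}

\begin{theorem}\label{theo:psi}
The map $\Psi$ is an isomorphism of $\aaa$ onto $eH_ce$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:radial}, $\Psi(P_\nu)=Q_\nu$ for every $\nu\in\Lambda$. The $P_\nu$ span $\aaa$ by Lemma~\ref{lem:span}, and the $Q_\nu$ form a basis of $eH_ce$ by Lemma~\ref{lem:basis}.
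\end{proof}

\subsection{The isomorphism $\Phi$}\label{sec:phi}
The next statement, together with Theorem~\ref{theo:psi}, completes the proof of Theorem~\ref{theo:quant}.

\begin{theorem}
The map $D\mapsto D\otimes1$ induces an algebra isomorphism $\Phi:\big(\dd(\Gg)/\dd(\Gg)\Theta_0(\kk)\big)^\Gg\to\aaa$.
\end{theorem}

\begin{proof}
The even part $W_{2n}^{ev}$ of the Weyl algebra is generated by $\Theta_1(\Gg)$, so $W_{2n}^{ev}\simeq\uu\Gg/\kk$. The element $-1\in G$ acts trivially on $\dd(\Gg)$ and by parity on $W_{2n}$. Hence $\aaa$ is the space of invariants in
\[(\dd(\Gg)\otimes W_{2n}^{ev})\big/(\dd(\Gg)\otimes W_{2n}^{ev})\Theta_2(\Gg)=\dd(\Gg)\otimes_{\uu\Gg}W_{2n}^{ev},\]
where $\xi\in\Gg$ acts on $w\in W_{2n}^{ev}$ by $\xi\cdot w=-w\,\Theta_1(\xi)$.

Multiplying each $u_k$ and $\partial_k$ by $\sqrt{-1}$ defines an anti-automorphism of $W_{2n}$ that acts by $-1$ on $\Theta_1(\Gg)$. It fixes $1$ and turns the above action into left multiplication by $\Theta_1(\xi)$. So our left $\uu\Gg$-module is generated by $1$, whose annihilator is $\kk$. Thus $D\mapsto D\otimes1$ identifies $\dd(\Gg)/\dd(\Gg)\Theta_0(\kk)$ with the tensor product. This identification is $G$-equivariant. On invariants it is induced by the algebra homomorphism $\dd(\Gg)^G\to\rr^G$, so it is multiplicative.
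\end{proof}

\begin{thebibliography}{EKR}

\bibitem[CN]{CN} T.-H. Chen and B. C. Ng\^o, \emph{Invariant theory for the commuting scheme of symplectic Lie algebras}, arXiv:2102.01849.

\bibitem[Do]{Do} M. Domokos, \emph{Multisymmetric syzygies}, arXiv:math/0602303.

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[EKR]{EKR} P. Etingof, D. Kalinov and E. Rains, \emph{New realizations of deformed double current algebras and Deligne categories}, arXiv:2005.13604.

\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, \emph{Almost-commuting variety, $\dd$-modules, and Cherednik algebras}, Int. Math. Res. Pap. 2006, Art. ID 26439.

\bibitem[Go]{Go} P. Goyal, \emph{Almost commuting scheme of symplectic matrices and quantum Hamiltonian reduction}, arXiv:2212.13436.

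\bibitem[L]{L} I. Losev, \emph{Almost commuting varieties for symplectic Lie algebras}, arXiv:2104.11000.

\bibitem[N]{N} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

\bibitem[P1]{P1} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem[P2]{P2} C. Procesi, \emph{Invariants of commuting matrices}, arXiv:1501.05190.

\bibitem[We]{We} H. Weyl, \emph{The classical groups: their invariants and representations}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
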